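\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\gep}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbW}{\mathbb W}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Critical Gaussian Multiplicative Chaos for arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a $\log$-correlated Gaussian field on $\R^d$. We determine the measures $\mu$ for which the critical Gaussian Multiplicative Chaos $e^{\sqrt{2d}X}\dd\mu$ can be constructed. With the usual factor $\sqrt{\log(1/\gep)}$, the mollified measures converge in probability for every locally finite $\mu$, and the limit is nonzero if and only if
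$$\int_0^{1/2}\frac{\log_+\big(r^{-d}\mu(B(x,r))\big)}{r(\log 1/r)^{3/2}}\,\dd r<\infty$$
on a set of positive $\mu$-measure. When this test fails, another normalization may succeed. For kernels with an almost star-scale invariant part we define canonical deterministic weights, and prove that the weighted measures converge in probability to a nondegenerate limit whenever $\mu$ charges no set of dimension less than $d$. This condition is necessary, whatever the deterministic renormalization. The same holds for $e^{\gamma X}\dd\mu$ for every $\gamma>0$, with $\gamma^2/2$ in place of $d$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$ and let $X$ be a centered Gaussian field on $\R^d$ whose covariance is a positive definite kernel of the form
\begin{equation}\label{form}
K(x,y)=\log\frac1{|x-y|}+L(x,y),\qquad L\text{ continuous}.
\end{equation}
For $\gamma>0$ and a locally finite measure $\mu$, the \emph{Gaussian Multiplicative Chaos} (GMC) of Kahane \cite{Kah} is the random measure written formally as $e^{\gamma X(x)}\mu(\dd x)$. As $X$ is only a distribution, one replaces it by a mollification $X_\gep$ or by a martingale approximation $X_t$, multiplies the exponential by a deterministic factor, and looks for a limit.

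Let first $\mu$ be the Lebesgue measure. For $\gamma<\sqrt{2d}$ it is enough to divide the exponential by its mean \cite{Kah,Ber,Sha}. At the critical value $\gamma=\sqrt{2d}$ the resulting measures $M_\gep$ and $M_t$ tend to zero, and the critical GMC $M'$ is obtained in any of three ways (see \cite{Pow} for a survey and \cite{Lac1} for short proofs):
\begin{itemize}
\item[(i)] as the limit of the derivative martingale $D_t$ \cite{DRSV1};
\item[(ii)] as the limit of $\sqrt{\pi t/2}\,M_t$ \cite{DRSV2};
\item[(iii)] as the limit of $\sqrt{\pi\log(1/\gep)/2}\,M_\gep$ \cite{JS,JSW}.
\end{itemize}

For a general $\mu$, division by the mean works when $\mu$ has finite Riesz energy of some order larger than $\gamma^2/2$ \cite{Kah,Ber}. The case $\gamma=\sqrt{2d}$ was studied by Lacoin \cite{Lac2}, whose paper is our starting point. For kernels with an almost star-scale invariant part, he proved that (i)--(iii) have a common nondegenerate limit if there is an increasing function $\rho$ such that
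\begin{equation}\label{lacoin}
\int_1^\infty\frac{\rho(u)}{u^{3/2}}\dd u<\infty\quad\text{and}\quad\int_{B(x,1)}\frac{\mu(\dd y)}{|x-y|^de^{\rho(\log\frac1{|x-y|})}}<\infty\quad\text{for $\mu$-a.e.\ }x.
\end{equation}
He also gave Cantor measures which narrowly miss \eqref{lacoin} and for which the three limits vanish.

This leaves two questions. For exactly which $\mu$ is the limit nonzero? And when it is zero, is there no critical chaos over $\mu$, or is $\sqrt{\log(1/\gep)}$ merely the wrong factor? We answer both. Set
\begin{equation}\label{test}
h_x(t):=\log_+\big(e^{dt}\mu(B(x,e^{-t}))\big),\qquad R_\mu:=\Big\{x:\int_1^\infty\frac{h_x(t)}{t^{3/2}}\dd t<\infty\Big\}.
\end{equation}
We show that the limit (iii) exists for every $\mu$ and every kernel \eqref{form}, and that it charges a set $E$ if and only if $\mu(E\cap R_\mu)>0$. We then replace $\sqrt{\log(1/\gep)}$ by a deterministic weight $a_\gep(x)$, chosen so that a point sampled from the random measure has law $\mu$. With these weights the approximations converge to a nondegenerate limit for every measure of dimension $d$, including the Cantor measures of \cite{Lac2}. No deterministic renormalization does so for any other measure.

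\section{Model and results}

\subsection{The exponential of the mollified field}
Let $\theta\ge0$ be smooth, supported in $B(0,1)$ and of integral one. For $\gep\in(0,1)$ put $\theta_\gep=\gep^{-d}\theta(\cdot/\gep)$ and $X_\gep=\theta_\gep*X$. This is a continuous field. We denote its covariance by $K_\gep$, abbreviate $K_\gep(x,x)$ to $K_\gep(x)$, and set
$$M_\gep(\dd x):=e^{\sqrt{2d}X_\gep(x)-dK_\gep(x)}\mu(\dd x).$$

\subsection{Star-scale invariance and the martingale decomposition}
As in \cite{JSW,Lac2}, $K$ \emph{has an almost star-scale invariant part} if $K=K_0+\bar K$, where $K_0$ is positive definite and H\"older continuous and
$$\bar K(x,y)=\int_0^\infty(1-\eta_1e^{-\eta_2s})\kappa(e^s(x-y))\dd s=\int_0^\infty Q_t(x,y)\dd t.$$
Here $\eta_1\in[0,1]$, $\eta_2>0$, and $\kappa$ is smooth, radial, nonnegative, positive definite and supported in $B(0,1)$, with $\kappa(0)=1$. In the second expression $Q_t(x,y)=\kappa(e^{t'}(x-y))$, where $t'$ solves $\int_0^{t'}(1-\eta_1e^{-\eta_2s})\dd s=t$.

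For such a kernel let $K_t=K_0+\int_0^tQ_s\dd s$. Let $(X_t(x))$ be the continuous centered Gaussian field with $\E[X_s(x)X_t(y)]=K_{s\wedge t}(x,y)$, let $(\cF_t)$ be its filtration, and realize $X$ as $\lim_tX_t$. The index $\gep$ always refers to mollification and Latin indices to this decomposition. The critical and derivative martingales are
$$M_t(\dd x):=e^{\sqrt{2d}X_t(x)-dK_t(x)}\mu(\dd x),\qquad D_t(\dd x):=\big(\sqrt{2d}K_t(x)-X_t(x)\big)M_t(\dd x).$$

\subsection{Convergence and degeneracy with the usual normalization}

\begin{theorem}\label{thmA}
Let $K$ be any kernel of the form \eqref{form} and $\mu$ any locally finite measure. There is a locally finite atomless random measure $M'$, which does not depend on $\theta$, such that for every bounded Borel set $E$
$$\lim_{\gep\to0}\sqrt{\frac{\pi\log(1/\gep)}2}\,M_\gep(E)=M'(E)\quad\text{in probability}.$$
Almost surely, $M'(E)>0$ if $\mu(E\cap R_\mu)>0$, and $M'(E)=0$ otherwise.

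If $K$ has an almost star-scale invariant part, then also $D_t(E)\to M'(E)$ almost surely, $\sqrt{\pi t/2}\,M_t(E)\to M'(E)$ in probability, and $\E[M'(E)]=\infty$ when $\mu(E\cap R_\mu)>0$.
\end{theorem}

Convergence on every $E$ implies weak convergence in probability, and the support of $M'$ is that of $\ind_{R_\mu}\mu$.

\begin{rem}\label{compare}
Under \eqref{lacoin} we have $\rho(u)=o(\sqrt u)$, so for large $t$ the integrand in \eqref{lacoin} is at least $e^{dt-\rho(2t)}$ on $B(x,e^{-t})$. Hence $h_x(t)\le\rho(2t)+C_x$ and $R_\mu$ has full measure. The converse fails: Appendix \ref{example} gives a measure carried by $R_\mu$, no nonzero restriction of which satisfies \eqref{lacoin}.
\end{rem}

\subsection{Convergence with the balanced normalization}
Now let $\gamma>0$ be arbitrary, let $K$ have an almost star-scale invariant part, and let $\mu$ be a compactly supported probability measure. We write $\dim\mu:=\inf\{\dim_HE:\mu(E)>0\}$.

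\begin{lemma}\label{weights}
There is a unique positive continuous function $a_\gep$ on the support of $\mu$ such that the measure $N_\gep(\dd x):=a_\gep(x)e^{\gamma X_\gep(x)}\mu(\dd x)$ satisfies
\begin{equation}\label{balance}
\E\Big[\frac{N_\gep(\cdot)}{N_\gep(\R^d)}\Big]=\mu,\qquad\E\big[e^{-N_\gep(\R^d)}\big]=\frac12.
\end{equation}
\end{lemma}

We call $N_\gep$ the \emph{balanced} measure. The first equation is a Schr\"odinger system (see \cite{Leo}) whose marginals are $\mu$ and the law of the field. The second only fixes a constant.

To compare with all other renormalizations we use, as in \cite{JS}, arbitrary normalizing sequences. A \emph{chaos} is a finite random measure $N$ which is the weak limit in probability of $e^{\gamma X_{\gep_k}}\sigma_k$, for some mollifier, some $\gep_k\to0$ and some deterministic finite measures $\sigma_k$ carried by a common compact set. It is \emph{based on $\mu$} if, for Borel sets $E$, $N(E)=0$ a.s.\ exactly when $\mu(E)=0$.

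\begin{theorem}\label{thmB}
\emph{(i)} Assume $\dim\mu\ge\gamma^2/2$. There is a finite atomless random measure $N$, which does not depend on $\theta$, such that $N_\gep(E)\to N(E)$ in probability as $\gep\to0$, for every Borel set $E$. It satisfies \eqref{balance}, and $N(E)>0$ a.s.\ whenever $\mu(E)>0$.

\emph{(ii)} Conversely, if $\tilde N$ is a chaos based on $\mu$, then $\dim\mu\ge\gamma^2/2$ and $\tilde N=fN$ a.s.\ for a deterministic function $f>0$.
\end{theorem}

The weights are defined implicitly, and we do not claim a closed formula for them.

\subsection{Extension and applications}\label{appl}

\subsubsection*{Measures that fail the test}
Take $\gamma=\sqrt{2d}$. If $\mu$ is carried by $R_\mu$, then by part (ii) $N$ is the usual critical GMC up to a deterministic density. The Cantor sets of \cite{Lac2} have, at stage $n$, $2^n$ intervals of length $2^{-n}e^{-\vartheta(n)}$ with $\vartheta(n)=o(n)$. Their uniform measures have dimension one, so they carry a nondegenerate critical chaos although $M'=0$. The weights must in general depend on $x$. For a mixture of such a measure with the Lebesgue measure on a disjoint interval, Theorem \ref{thmA} shows that any scalar multiple of $M_\gep$ which stays tight loses the Cantor part.

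\subsubsection*{Lower dimensional measures}
Theorem \ref{thmB} constructs a critical chaos over every $\mu$ of positive dimension, at its own critical parameter $\gamma=\sqrt{2\dim\mu}$.

\subsubsection*{General kernels}
Weights computed for an almost star-scale invariant kernel also work, after the obvious variance correction, for every kernel \eqref{form} (Proposition \ref{transfer}). So a nondegenerate atomless limit exists for all these kernels when $\dim\mu\ge\gamma^2/2$. We prove part (ii) only under the star-scale assumption.

\subsection{Organization of the paper}

\subsubsection*{Outline of the proof}
On $R_\mu$ we use Lacoin's double truncation and conditional variance argument \cite{Lac1,Lac2}, with a barrier that depends on the point. Off $R_\mu$ we show that a barrier of the same shape is respected by the whole field, which forces degeneracy.

For Theorem \ref{thmB} no explicit barrier is available. We first show that $N_\gep$ does not form atoms. If it did, the field would grow with slope less than $\gamma$ at a sampled point, and such points are too numerous when $\dim\mu\ge\gamma^2/2$. A law of large numbers then gives relative compactness in probability. To identify the limit points we study the field seen from a typical point, whose law is only $\sigma$-finite. We show that the paths seen from two chaoses meet at arbitrarily late times, and exchange them at a meeting time.

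\subsubsection*{Summary of the content of each section}
Section \ref{prelim} collects tools, some of which are proved in Appendix \ref{app}. Section \ref{general} gives properties shared by all chaoses. Section \ref{secA} proves Theorem \ref{thmA} under the star-scale assumption. Sections \ref{secB} and \ref{secU} prove Theorem \ref{thmB}. Section \ref{secE} treats general kernels.

\section{Technical preliminaries}\label{prelim}

Until Section \ref{secE}, $K$ has an almost star-scale invariant part. We work in a fixed large closed cube $\Lambda$, and $c,C$ denote positive constants that may change from line to line.

\subsection{Gaussian and Brownian estimates}
Let $Y$ be a continuous centered Gaussian field on a compact set, and $\ell$ a centered variable jointly Gaussian with it. We use the following classical facts.
\begin{itemize}
\item[(G1)] Cameron--Martin: $\E[e^\ell F(Y)]=e^{\Var\ell/2}\E[F(Y+\Cov(\ell,Y))]$. Differentiating gives Gaussian integration by parts.
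\item[(G2)] Concentration: $\E[e^{\lambda\sup Y}]\le\exp(\lambda\E[\sup Y]+\frac{\lambda^2}2\sup\Var Y)$ for $\lambda>0$.
\item[(G3)] Pr\'ekopa \cite{Pre}: if $F(u,Y)$ is jointly log-concave, so is $u\mapsto\E[F(u,Y)]$.
\item[(G4)] Brascamp--Lieb \cite[Theorem 5.1]{BL}: if $\dd\tilde\bbP/\dd\bbP$ is a log-concave function of $Y$, then $\tilde\E[(\ell-\tilde\E\ell)^6]\le\E[\ell^6]$.
\item[(G5)] Pitt \cite{Pitt}: if $Y$ has nonnegative covariances, decreasing events are positively correlated.
\end{itemize}
The references state (G3)--(G5) in finite dimension. We apply them to functions of finitely many values of $Y$ and integrals $\int e^{\gamma Y}\dd\sigma$, to which they extend by Riemann sums.

Let $\bP_y$ be the law of a Brownian motion $B$, and $\bQ_y$ that of a $3$-Bessel process $\beta$, started at $y>0$. On $[0,T]$, $\bQ_y$ has density $y^{-1}B_T\ind_{\{\min_{[0,T]}B>0\}}$ with respect to $\bP_y$. The Dvoretzky--Erd\H os test \cite[Theorem 3.22]{MP} states that, for nondecreasing $\rho$, $\liminf_t\beta_t/\rho(t)$ is a.s.\ infinite if $\int_1^\infty\rho(u)u^{-3/2}\dd u<\infty$, and a.s.\ zero otherwise.

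\begin{lemma}\label{brown}
We have $\bP_y(\min_{[0,t]}B>0)\le y\sqrt{2/(\pi t)}$, and the two sides are equivalent as $y/\sqrt t\to0$. For $0<T\le t$ and $\rho>0$,
$$\bP_y\Big(\min_{[0,t]}B>0,\ \min_{[T,t]}B\le\rho\Big)\le\frac{Cy\rho}{\sqrt{Tt}}.$$
\end{lemma}

\subsection{Observations on the fields}
Put $\bar X_t=X_t-X_0$ and $X_{t,\gep}=\theta_\gep*X_t$. For each $x$, $\bar X_\cdot(x)$ is a Brownian motion. The increments of the field after time $s$ are independent of $\cF_s$, and their restrictions to two sets at distance at least $e^{-s}$ are independent. If $\gep\le e^{-s}$, the same holds for $X_\gep-X_{s,\gep}$ with distance $3e^{-s}$.

Since $\kappa$ is smooth and even, and $\hat\kappa$ is nonnegative and positive near $0$,
\begin{equation}\label{kappa}
c(|z|^2\wedge1)\le1-\kappa(z)\le C|z|^2.
\end{equation}
As $t'-t$ is bounded, $0\le1-Q_t(x,y)\le Ce^t|x-y|$, and derivatives of $Q_t$ of order $k$ are $O(e^{kt})$. For a set $I\subset\Lambda$ of diameter $O(e^{-n})$, Dudley's bound and (G2) give
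\begin{equation}\label{sup}
\E\Big[\sup_{x\in I,\,s\in[n,n+1]}e^{\lambda\bar X_s(x)}\Big]\le C_\lambda e^{\lambda^2n/2},\qquad\bbP\Big(\sup_{x,y\in I}|X_n(x)-X_n(y)|>u\Big)\le Ce^{-cu^2}.
\end{equation}
The second bound also holds for $X_{n,\gep}$ when $\gep\le e^{-n}$.

\subsection{Two elementary lemmas}
The first says that $h_x$ is nearly monotone. The second is a version of the classical fact that a sum with no dominant term is concentrated (compare \cite{OB}).

\begin{lemma}\label{mono}
Let $h_x^*(t)=\sup_{0\le s\le t}h_x(s)$. For $\mu$-a.e.\ $x$ there is $C_x$ such that $h^*_x(t)\le h_x(t)+3\log t+C_x$ for all $t\ge1$.
\end{lemma}

\begin{lemma}\label{lln}
Given $k\ge1$ and $\delta>0$ there is $\eta>0$ with the following property. Let $(U_i)$ be finitely many nonnegative variables, each pairwise independent of all but $k$ of them. Assume that $S=\sum U_i>0$ a.s., and let $z$ be a median of $S$. If $\E[\max_iU_i/S]\le\eta$, then $\bbP(|\log(S/z)|>\delta)\le\delta$.
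\end{lemma}

\section{General properties of the limits}\label{general}

\begin{proposition}\label{props}
Let $N$ be a chaos, and set $N^{(s)}:=e^{-\gamma X_s}N$.
\begin{itemize}
\item[(i)] For $U$ open, the restriction of $N^{(s)}$ to $U$ is a.s.\ a function of the increments after time $s$ of the field in $U$.
\item[(ii)] For every Borel set $E$, $\bbP(N(E)>0)\in\{0,1\}$.
\item[(iii)] $N$ is a.s.\ atomless.
\item[(iv)] If $\dim_HE<\gamma^2/2$, then $N(E)=0$ a.s.
\end{itemize}
\end{proposition}

\begin{proof}
Since $X_{s,\gep}\to X_s$ uniformly, $N^{(s)}$ is the limit of $e^{\gamma(X_{\gep_k}-X_{s,\gep_k})}\sigma_k$. This gives (i). The event $\{N(E)>0\}=\{N^{(s)}(E)>0\}$ lies in $\cF_\infty$ and is independent of every $\cF_s$, which gives (ii).

For the rest we replace $N$ by $N^{(0)}$, so that $K_0=0$, and assume $N\ne0$. Let $Z=N(\Lambda)$ and $Y_n=X_n-X_{n-1}$. The covariance $c_n$ of $Y_n$ takes values in $[0,1]$, equals $1$ on the diagonal and vanishes for $|x-y|\ge e^{1-n}$. Let $\E_n$ denote integration over the increments in $[n-1,n]$ only. The measure $\hat N_n=e^{-\gamma Y_n}N$, of mass $\hat Z_n$, does not depend on these increments.

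(iii) For every $x$, integration by parts and Jensen's inequality give
$$\Var_n(e^{-Z})^{1/2}\ge-\E_n[Y_n(x)e^{-Z}]\ge\gamma\hat N_n(\{x\})\E_n[e^{\gamma Y_n(x)-Z}]\ge\gamma\hat N_n(\{x\})\exp(-e^{\gamma^2/2}\hat Z_n).$$
The left side tends to $0$ in probability, because $\E[e^{-Z}|\cF_{n-1}]\to e^{-Z}$ in $L^2$. By Jensen's inequality $Z\ge\hat Z_n$ whenever $\int Y_n\dd\hat N_n\ge0$. This has conditional probability at least $1/2$, so $(\hat Z_n)$ is tight. Hence $\max_x\hat N_n(\{x\})\to0$ in probability, and so does
$$\E_n\Big[\sum_xN(\{x\})^2\Big]=e^{2\gamma^2}\sum_x\hat N_n(\{x\})^2.$$
Therefore $\sum_xN(\{x\})^2=0$ a.s.

(iv) Let $\hat\bbP$ be the probability proportional to $e^{-Z}N(\dd x)\bbP(\dd\omega)$, and $\mathcal H_n=\sigma(x)\vee\cF_n$. By (G1), $\hat\E[e^{\pm Y_n(x)}]\le C\E[Ze^{-cZ}]\le C$, and
$$\hat\E[Y_n(x)\,|\,\mathcal H_{n-1}]=\gamma-\gamma\hat\E\Big[\int c_n(x,y)N(\dd y)\,\Big|\,\mathcal H_{n-1}\Big].$$
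The last conditional expectation is at most $\hat\E[N(B(x,e^{1-n}))|\mathcal H_{n-1}]$. This is a nonnegative supermartingale whose mean tends to $0$ by (iii), so it tends to $0$ a.s. The martingale law of large numbers shows that, a.s., $X_n(x)/n\to\gamma$ for $N$-a.e.\ $x$.

Choose $\lambda\in(0,\gamma)$ with $\dim_HE<\lambda^2/2$. For each $n_0$ we can cover $E\cap\Lambda$ by balls of radii $e^{-n_i}$, $n_i\ge n_0$, with $\sum_ie^{-\lambda^2n_i/2}$ as small as we like. By \eqref{sup}, $X_{n_i}$ reaches $\lambda n_i$ on the $i$-th ball with probability at most $Ce^{-\lambda^2n_i/2}$. So a.s.\ no point of $E\cap\Lambda$ has $X_n(x)\ge\lambda n$ for all $n\ge n_0$, and $N(E)=0$.
\end{proof}

\section{Convergence and degeneracy of $D_t$, $M_t$ and $M_\gep$}\label{secA}

\subsection{The main statement}
In this section $\gamma=\sqrt{2d}$ and $E\subset\Lambda$. When $\gep$ is present, $t=\log(1/\gep)$. Let $W_\gep$ and $W_s$ be the densities of $M_\gep$ and $M_s$ with respect to $\mu$. For $q\ge1$ set
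$$\beta_s(x):=q+\gamma s-\bar X_s(x),\qquad A_s(x):=\{\beta_u(x)>0\ \ \forall u\le s\},$$
$$M^{(q)}_\gep(E):=\int_EW_\gep\ind_{A_t}\dd\mu,\qquad D^{(q)}_s(E):=\int_E\beta_sW_s\ind_{A_s}\dd\mu.$$
By (G1), $D^{(q)}_s(E)$ is a nonnegative martingale with mean $q\mu(E)$. Thus $D^{(q)}_s$ converges a.s.\ weakly on $\Lambda$ to a measure $D^{(q)}_\infty$ of mean at most $q\mu$. Approximating $\ind_E$ in $L^1(\mu)$ by continuous functions shows that $D^{(q)}_s(E)\to D^{(q)}_\infty(E)$ a.s.

We use one known result \cite[Proposition 2.4]{Lac1}: a.s.\ $\sup_{s\ge0,x\in\Lambda}(\bar X_s(x)-\gamma s)<\infty$. In other words, the event $\mathcal A^{(q)}:=\bigcap_{x\in\Lambda,s\ge0}A_s(x)$ has probability tending to $1$ as $q\to\infty$.

\begin{proposition}\label{propA}
\emph{(i)} If $E\subset R_\mu$, then $\sqrt{\pi t/2}\,M^{(q)}_\gep(E)$ and $D^{(q)}_s(E)$ converge in $L^1$ to $D^{(q)}_\infty(E)$.

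\emph{(ii)} If $E\cap R_\mu=\emptyset$, then $\sqrt t\,M_\gep(E)\to0$ in probability, and $D^{(q)}_\infty(E)=0$ a.s.

Both statements also hold with $W_t$ in place of $W_\gep$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmA} under the star-scale assumption]
By (G1) and Lemma \ref{brown}, $\E[M_s(\Lambda)\ind_{\mathcal A^{(q)}}]\le Cq/\sqrt s$, so the martingale $M_s(\Lambda)$ tends to $0$ a.s. On $\mathcal A^{(q)}$ we have $M_\gep=M^{(q)}_\gep$ and $D_s=D^{(q)}_s+(\gamma K_0-X_0-q)M_s$ on $\Lambda$. Hence $D^{(q)}_\infty$, which increases with $q$, is a.s.\ constant for large $q$, and its final value $M'$ satisfies $D_s(E)\to M'(E)$. The other two limits follow from Proposition \ref{propA}, applied to $E\cap R_\mu$ and $E\setminus R_\mu$. The proposition also gives $M'(E\setminus R_\mu)=0$, and $\E[M'(E)]\ge q\mu(E\cap R_\mu)$ for all $q$. Finally $M'$ restricted to $\Lambda$ is a chaos, so positivity and the absence of atoms follow from Proposition \ref{props}.
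\end{proof}

We prove Proposition \ref{propA} for $W_\gep$. For $W_t$ the proof is the same with $\delta_\gep=0$ below. Constants may depend on $q$, except in \eqref{cross}.

\subsection{A conditional expectation}
Let $W_{s,\gep}=\E[W_\gep|\cF_s]$, the normalized exponential of $\gamma X_{s,\gep}$. The function $\delta_\gep(u):=\gamma\big(u-\Cov(X_\gep(x),\bar X_u(x))\big)$ is nondecreasing, and $0\le\delta_\gep(u)\le Ce^{u-t}$. Under the measure $W_\gep(x)\bbP$, the process $\beta(x)-\delta_\gep$ is a Brownian motion started at $q$. More generally, for $s\le t$,
$$\E[W_\gep\ind_{A_t}|\cF_s]=W_{s,\gep}\ind_{A_s}\,\bP_{\beta_s}\big(B_u+\delta_\gep(s+u)-\delta_\gep(s)>0\ \ \forall u\le t-s\big).$$
By Lemma \ref{brown},
\begin{equation}\label{cond1}
\E[W_\gep\ind_{A_t}|\cF_s]\le CW_{s,\gep}\ind_{A_s}\frac{1+\beta_s}{\sqrt{1+t-s}}.
\end{equation}
For fixed $s$ and $\beta_s=y$, the probability above is at least $\bP_y(\min_{[0,t-s]}B>0)$ and at most
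$$\bP_{y+Ce^{-t/2}}\Big(\min_{[0,t-s]}B>0\Big)+\bP_{y+C}\Big(\min_{[0,t-s]}B>0,\ \min_{[t/2-s,t-s]}B\le C\Big).$$
The second term is $O(1/t)$. As \eqref{cond1} provides an $L^2$ bound uniform in $x\in\Lambda$, we obtain
\begin{equation}\label{cond2}
\lim_{\gep\to0}\sqrt{\pi t/2}\;\E[W_\gep\ind_{A_t}|\cF_s]=\beta_sW_s\ind_{A_s}\quad\text{in }L^1(\bbP\otimes\ind_\Lambda\mu).
\end{equation}

\subsection{Proof of Proposition \ref{propA}(i)}
Let $\rho_x(u)=\frac2\gamma\big(h^*_x(u)+4\log(2+u)\big)$. By Lemma \ref{mono}, $\int_1^\infty\rho_x(u)u^{-3/2}\dd u<\infty$ for a.e.\ $x\in E$. For an integer $r\ge3$ put
$$\tilde W(x):=W_\gep(x)\ind_{A_t(x)}\ind_{\{\beta_u(x)\ge\rho_x(u)\ \forall u\in[r,t]\}}.$$
Apply Lemma \ref{brown} under $W_\gep(x)\bbP$, with $T=2^kr\le t$ and $\rho=\rho_x(2T)+C$, and sum over $k\ge0$. This gives
\begin{equation}\label{l1}
\sqrt t\,\E\Big[\int_E(W_\gep\ind_{A_t}-\tilde W)\dd\mu\Big]\le C\int_E\Big(1\wedge\int_r^\infty\frac{\rho_x(u)}{u^{3/2}}\dd u\Big)\mu(\dd x)=:e(r),
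\end{equation}
and $e(r)\to0$ by dominated convergence.

Let $r\le u\le t$. Both $X_{u,\gep}(x)$ and $2X_{u,\gep}(x)-\bar X_u(x)$ have variance $u+O(1)$, so $\E[W_{u,\gep}^2e^{\gamma\beta_u}]\le Ce^{du}$. Using \eqref{cond1} and $(1+\beta)^2e^{-\gamma\beta}\le Ce^{-\gamma\beta/2}$ for $\beta\ge0$, we get
$$\phi_x(u):=\E\big[\E[\tilde W(x)|\cF_u]^2\big]\le\frac{Ce^{du-h^*_x(u)}}{u^4(1+t-u)}\le\frac{C}{tu^3\mu(B(x,3e^{1-u}))}.$$
The last step uses $t\le u(1+t-u)$ and the definition of $h_x(u-3)$. The same computation bounds $\E[\tilde W(x)^2]$ by the right side at $u=t$.

If $|x-y|>3e^{-u}$, then $\tilde W(x)$ and $\tilde W(y)$ are independent given $\cF_u$, so $\E[\tilde W(x)\tilde W(y)]\le\frac12(\phi_x(u)+\phi_y(u))$. In particular only pairs with $|x-y|\le3e^{-r}$ contribute to the variance given $\cF_r$. Group them according to the integer $u\in(r,t]$ such that $3e^{-u}<|x-y|\le3e^{1-u}$, and use the bound on $\E[\tilde W^2]$ for the closest ones. Then
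$$t\,\E\Big[\Var\Big(\int_E\tilde W\dd\mu\,\Big|\,\cF_r\Big)\Big]\le C\mu(E)r^{-2}.$$
Together with \eqref{cond2} and \eqref{l1}, this yields
$$\limsup_{\gep\to0}\E\Big|\sqrt{\pi t/2}\,M^{(q)}_\gep(E)-D^{(q)}_r(E)\Big|\le C\big(e(r)+1/r\big).$$
So both families are Cauchy in $L^1$, with the same limit.\qed

\subsection{Proof of Proposition \ref{propA}(ii)}
Let
$$A'_T(x):=\{\gamma\beta_s(x)\ge h_x(s)-2\log(2+s)\ \ \forall s\le T\},\qquad\mathcal B^{(q)}:=\bigcap_{x\in\Lambda,T\ge0}A'_T(x).$$
For each $n\ge0$ cut $\Lambda$ into $O(e^{dn})$ cubes $I$ of side comparable to $e^{-n}$, and let $I^+$ be the closed $e^{-n}$-neighbourhood of $I$. On $I\times[n,n+1]$ we have $e^{h_x(s)}\le1+Ce^{dn}\mu(I^+)$, while $\E[\sup e^{-\gamma\beta_s(x)}]\le Ce^{-\gamma q-dn}$ by \eqref{sup}. Markov's inequality gives
\begin{equation}\label{cross}
1-\bbP(\mathcal B^{(q)})\le Ce^{-\gamma q}\sum_{n\ge0}(2+n)^{-2}\sum_I\big(e^{-dn}+\mu(I^+)\big)\le Ce^{-\gamma q}.
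\end{equation}
By \eqref{cond2}, for every $T$ the two quantities
$$\limsup_{\gep\to0}\sqrt{\pi t/2}\;\E[M^{(q)}_\gep(E)\ind_{\mathcal B^{(q)}}]\quad\text{and}\quad\E[D^{(q)}_T(E)\ind_{\mathcal B^{(q)}}]$$
are at most
$$\int_E\E[\beta_TW_T\ind_{A_T\cap A'_T}]\dd\mu=q\int_E\bQ_q\big(\gamma\beta_s\ge h_x(s)-2\log(2+s)\ \ \forall s\le T\big)\mu(\dd x).$$
The last integrand tends to $0$ as $T\to\infty$, for a.e.\ $x\notin R_\mu$. Indeed $\beta_s/\log s\to\infty$, so by Lemma \ref{mono} the inequality for all $s$ would force $2\gamma\beta_s\ge h^*_x(s)$ for large $s$. This has probability zero by the Dvoretzky--Erd\H os test. We conclude by letting $T\to\infty$ and then $q\to\infty$, recalling that $D^{(q)}_\infty$ increases with $q$.\qed

\section{Convergence of the balanced measure}\label{secB}

\subsection{The main statements}
From now on $\gamma>0$ is arbitrary and $\mu$ is a probability on $\Lambda$.

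\begin{proposition}\label{compact}
If $\dim\mu\ge\gamma^2/2$, every sequence $\gep\to0$ has a subsequence along which $N_\gep$ converges weakly in probability to an a.s.\ nonzero finite measure.
\end{proposition}

\begin{proposition}\label{unique}
If $N^1$ and $N^2$ are chaoses based on $\mu$, then $N^2=fN^1$ a.s.\ for a deterministic $f>0$.
\end{proposition}

We also need a simple observation. Suppose that $N(E)>0$ a.s.\ whenever $\mu(E)>0$, and that both $N$ and $fN$ satisfy \eqref{balance}, with $f>0$ deterministic. Then
\begin{equation}\label{fone}
f=1\quad\mu\text{-a.e.}
\end{equation}
Indeed, if $E=\{f>u\}$ had $0<\mu(E)<1$, the proportion of the mass lying in $E$ would a.s.\ be strictly larger for $fN$ than for $N$. So $f$ is constant, and the second equation in \eqref{balance} fixes its value.

\begin{proof}[Proof of Lemma \ref{weights}]
Consider the closed convex set of continuous functions $a\ge0$ on the support of $\mu$ with $\int a\,\dd\mu=1$. The variable $Z_a=\int ae^{\gamma X_\gep}\dd\mu$ lies between $e^{\gamma\min_\Lambda X_\gep}$ and $e^{\gamma\max_\Lambda X_\gep}$. Hence the functions $\Psi_a(x)=1/\E[e^{\gamma X_\gep(x)}/Z_a]$ are equicontinuous, are uniformly bounded above and below, and depend continuously on $a$. By Schauder's theorem $a\mapsto\Psi_a/\int\Psi_a\dd\mu$ has a fixed point. For this $a$, the function $a(x)\E[e^{\gamma X_\gep(x)}/Z_a]$ is constant with integral $1$, which is the first equation in \eqref{balance}. A multiple of $a$ satisfies both equations. Uniqueness follows from \eqref{fone}.
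\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The limits given by Proposition \ref{compact}, for any mollifier, are chaoses satisfying \eqref{balance}. So they are based on $\mu$. By Propositions \ref{unique} and \ref{props}(ii) and by \eqref{fone}, they all coincide. This proves weak convergence in probability to a limit $N$. By \eqref{balance}, $\E[N_\gep(|\ind_E-g|)/N_\gep(\Lambda)]=\mu(|\ind_E-g|)$, and likewise for $N$. Approximating $\ind_E$ by continuous $g$ thus gives $N_\gep(E)\to N(E)$. The remaining assertions follow from Propositions \ref{props} and \ref{unique}.
\end{proof}

\subsection{The balanced measure does not form atoms}

\begin{lemma}\label{spread}
Assume $\dim\mu\ge\gamma^2/2$ and let $G_\gep=N_\gep/N_\gep(\Lambda)$. Then
$$\lim_{r\to0}\limsup_{\gep\to0}\E\big[G_\gep^{\otimes2}(|x-y|\le r)\big]=0.$$
\end{lemma}

\begin{proof}
We drop the index $\gep$ and write $Z=N(\Lambda)$ and $m=\lfloor\log(1/\gep)\rfloor$. For $0\le j\le m$ let $\Phi_j=X_{j,\gep}$ and $N^{(j)}=e^{-\gamma\Phi_j}N$. The measure $N^{(j)}$ is independent of $\cF_j$. By \eqref{balance}, for $x$ in the support of $\mu$,
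$$\bbP_x:=Z^{-1}a_\gep(x)e^{\gamma X_\gep(x)}\,\bbP$$
is a probability, and $\int\bbP_x\,\mu(\dd x)=\bbP$. Its density is a log-concave function of $X_\gep$.

Let $B_n(x)=B(x,15e^{-n})$ and $p_n(x)=\E_x[G(B_n(x))]$. Put $\Gamma_n(x)=B_n(x)\setminus B_{n+1}(x)$ for $n<m$, and $\Gamma_m(x)=B_m(x)$. Fix $\delta\in(0,1)$. As $p_n(x)$ decreases with $n$,
\begin{equation}\label{peel}
p_{n_0}(x)\le\delta+\sum_{n=n_0}^m\ind_{\{p_n(x)>\delta\}}\E_x[G(\Gamma_n(x))].
\end{equation}
Set $U_0=\Lambda$ and $U_j=U_j(x)=B(x,20e^{-j})\cap\Lambda$ for $j\ge1$. The assumption on $\mu$ means that $\liminf_{r\to0}\log\mu(B(x,r))/\log r\ge\gamma^2/2$ a.e.\ \cite[Proposition 10.2]{Fal}. So for a.e.\ $x$ and all large $n$,
\begin{equation}\label{frost}
\mu(U_n(x))\le e^{-\frac{\gamma^2}2(1-\delta/8)n}.
\end{equation}
Let $E_n$ be the set of $x$ satisfying \eqref{frost} and $p_n(x)>\delta$. In view of \eqref{peel} it suffices to prove that
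\begin{equation}\label{goal}
\int_{E_n}\E_x[G(\Gamma_n(x))]\mu(\dd x)\le C_\delta n^{-2}\qquad(1\le n\le m),
\end{equation}
with $C_\delta$ independent of $\gep$. Below, $\eta>0$ is small depending on $\delta$, and $n$ is large depending on $\delta$ and $\eta$. Constants $C$ do not depend on $\eta$. In Steps 1--3 we fix $x\in E_n$.

\smallskip
\emph{Step 1: the mean path is slow.} Let $c_j$ be the covariance of $\Phi_j-\Phi_{j-1}$. It satisfies $0\le c_j(x,y)\le c_j(x,x)\le1$ and vanishes for $|x-y|\ge3e^{1-j}$. Moreover $1-c_j(x,y)\le Ce^{j-n}$ for $y\in U_n$. Integration by parts gives
$$\E_x[\Phi_j(x)-\Phi_{j-1}(x)]=\gamma c_j(x,x)-\gamma\E_x\Big[\int c_j(x,y)G(\dd y)\Big]=:\lambda_jc_j(x,x).$$
Thus $\lambda_j\in[0,\gamma]$, and $\lambda_j\le\gamma(1-\delta/2)$ for $j\le n-C$ because $p_n(x)>\delta$. Define
$$\vartheta_j=\sum_{i=1}^j\lambda_ic_i(x,x),\qquad\ell=\sum_{j=1}^n\lambda_j(\Phi_j-\Phi_{j-1})(x),\qquad H(y)=\sum_{j=1}^n\lambda_jc_j(x,y).$$
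Then $\Var\ell\le\gamma^2(1-\delta/2)n+C$. Use (G1), H\"older's inequality with exponents $p=1+4/\delta$ and $1+\delta/4$, the identity $\E[G(U_n)]=\mu(U_n)$, and \eqref{frost}. We get
\begin{equation}\label{holder}
\E\Big[\frac{\int_{U_n}e^{\gamma H}\dd N}{\int e^{\gamma H}\dd N}\Big]=\E\big[G(U_n)e^{\ell-\Var\ell/2}\big]\le\Big(\mu(U_n)e^{(1+\delta/4)\Var\ell/2}\Big)^{1/p}\le Ce^{-c_\delta n},
\end{equation}
where $c_\delta=\gamma^2\delta/(16p)$.

\smallskip
\emph{Step 2: a slow path carries little mass.} Call $z>0$ \emph{admissible} if
$$\bbP\big(e^{\gamma\vartheta_j}N^{(j)}(U_j)\le z\big)\ge n^{-3}\quad\text{for all }0\le j\le n.$$
With $U'=B(x,16e^{-n})\cap\Lambda$, we claim that every admissible $z$ satisfies
\begin{equation}\label{small}
\E\big[1\wedge z^{-1}e^{\gamma\vartheta_n}N^{(n)}(U')\big]\le e^{-c_\delta n+C\eta n}.
\end{equation}
Let $k=\lceil\eta n\rceil$, and let $\mathcal J$ be the set of multiples of $k$ in $[0,n)$, so that $|\mathcal J|\le1+1/\eta$. The sets $U_j\setminus U_{(j+k)\wedge n}$, $j\in\mathcal J$, cover $\Lambda\setminus U_n$, and on the set of index $j$ we have $H\le\vartheta_j+\gamma k$. On $U'$ we have $H\ge\vartheta_n-C$.

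The fields $X_\gep-\Phi_j$ have nonnegative covariances and cross-covariances. By (G5), the events in the definition of admissibility occur together for all $j\in\mathcal J$ with probability at least $n^{-3|\mathcal J|}$. By \eqref{sup}, the event $\mathcal O=\{\sup_{U_j}|\Phi_j|\le\eta n\ \forall j\le n\}$ fails with probability at most $Cne^{-c\eta^2n}$. Therefore
$$\mathcal E:=\mathcal O\cap\Big\{\int_{\Lambda\setminus U_n}e^{\gamma H}\dd N\le e^{C\eta n}z\Big\}$$
has probability at least $e^{-\eta n}$. This event is determined by $\cF_n$ and by $N^{(n)}$ outside $U_n$, so it is independent of $N^{(n)}(U')$. On $\mathcal E$, the ratio in \eqref{holder} is at least $e^{-C\eta n}\big(1\wedge z^{-1}e^{\gamma\vartheta_n}N^{(n)}(U')\big)$. This proves \eqref{small}.

\smallskip
\emph{Step 3: choice of the level.} Let $z_{j,n}$ be the smallest $z$ such that $\bbP(Z\le z|\cF_j)\ge n^{-3}$, and let $z_n=\max_{0\le j\le n}z_{j,n}$. This variable is $\cF_n$-measurable, does not depend on $x$, and satisfies $\bbP(Z<z_n)\le2n^{-2}$. Let
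$$\mathcal G_n(x):=\{|\Phi_j(y)-\vartheta_j|\le\eta n\ \ \forall j\le n,\ \forall y\in U_j\}\in\cF_n.$$
When $\Phi_j\ge\vartheta_j-\eta n$ on $U_j$, we have $Z\ge e^{\gamma\vartheta_j-\gamma\eta n}N^{(j)}(U_j)$. As $N^{(j)}$ is independent of $\cF_j$, it follows that $e^{\gamma\eta n}z_n$ is admissible on $\mathcal G_n(x)$.

Partition $\Lambda$ into congruent cubes of diameter between $ce^{-n}$ and $e^{-n}$. For such a cube $I$ put $\xi_I=1\wedge(N(I)/z_n)$ and $v_I=\E[\xi_I|\cF_n]$. For $\eta$ small, \eqref{small} gives
\begin{equation}\label{vsmall}
v_J\le e^{-c_\delta n/2}\quad\text{on $\mathcal G_n(x)$, for every cube $J$ meeting $B_n(x)$}.
\end{equation}

\smallskip
\emph{Step 4: summation.} By (G4) and Markov's inequality,
$$\bbP_x\Big(\max_{j\le n}|\Phi_j(x)-\Phi_0(x)-\vartheta_j|>\eta n/2\Big)\le C\eta^{-6}n^{-2}.$$
Consider the event that $\sup_\Lambda|\Phi_0|>\eta n/4$, or that $|\Phi_j(y)-\Phi_j(y')|>\eta n/4$ for some $1\le j\le n$ and $y,y'\in\Lambda$ with $|y-y'|\le20e^{-j}$. By \eqref{sup} it has $\bbP$-probability at most $Ce^{dn-c\eta^2n^2}$. Since $\int\bbP_x\,\mu(\dd x)=\bbP$, we obtain $\int_{E_n}\bbP_x(\mathcal G_n(x)^c)\mu(\dd x)\le C_\delta n^{-2}$.

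On $\{Z\ge z_n\}$ we have $G(I)\le\xi_I$. By \eqref{vsmall}, the left side of \eqref{goal} is thus at most
\begin{equation}\label{pairs}
C_\delta n^{-2}+\sum_{(I,J)}\E\big[\ind_{\{v_J\le e^{-c_\delta n/2}\}}\xi_I\xi_J\big],
\end{equation}
where the sum is over pairs such that $J$ meets $\Gamma_n(x)$ for some $x\in I$. Each $I$ belongs to boundedly many pairs.

For these pairs $\E[\xi_I\xi_J|\cF_n]\le Cv_Iv_J$. If $n<m$, this is conditional independence, since $I$ and $J$ are at distance more than $3e^{-n}$. If $n=m$, the field $X_\gep-\Phi_m$ has bounded variance. Then $Y=N(I)/z_m$ satisfies $\E[Y^2|\cF_m]\le C\E[Y|\cF_m]^2$. The Paley--Zygmund inequality gives $v_I\ge c(1\wedge\E[Y|\cF_m])$, hence $\E[\xi_I^2|\cF_m]\le Cv_I^2$, and Cauchy--Schwarz applies.

Finally, given $\cF_n$, the sum $\sum_I\xi_I$ has mean $\sum_Iv_I$ and variance at most $C\sum_Iv_I$. It is at most $1$ when $Z\le z_n$, which has conditional probability at least $n^{-3}$. Chebyshev's inequality gives $\sum_Iv_I\le Cn^3$. So the sum in \eqref{pairs} is at most $Cn^3e^{-c_\delta n/2}$, and \eqref{goal} follows.
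\end{proof}

\subsection{Proof of Proposition \ref{compact}}
For $\psi\in C(\Lambda)$ let $m_{n,\gep}(\psi)$ be the smallest median of $\log\int e^{\psi-\gamma X_{n,\gep}}\dd N_\gep$. This is a $1$-Lipschitz function of $\psi$ for the uniform norm. Apply Lemma \ref{lln}, conditionally on $\cF_n$, to the variables $N_\gep(e^\psi\ind_I)$, with the cubes $I$ of Step 3. Since $\max_IG_\gep(I)^2\le G_\gep^{\otimes2}(|x-y|\le e^{-n})$, Lemma \ref{spread} gives, for every $\delta>0$,
\begin{equation}\label{approx}
\lim_{n\to\infty}\limsup_{\gep\to0}\bbP\big(|\log N_\gep(e^\psi)-m_{n,\gep}(\psi+\gamma X_{n,\gep})|>\delta\big)=0.
\end{equation}
For fixed $n$, $X_{n,\gep}\to X_n$ uniformly. For each large $n$, $m_{n,\gep}(0)$ stays bounded as $\gep\to0$. Otherwise, by \eqref{approx}, along some sequence $N_\gep(\Lambda)$ would tend to $0$, or to $\infty$, on events of probability at least $3/4$, contradicting \eqref{balance}.

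As $C(\Lambda)$ is separable, we can extract a subsequence along which $m_{n,\gep}$ converges pointwise for all large $n$. Along it $m_{n,\gep}(\psi+\gamma X_{n,\gep})$ converges a.s. By \eqref{approx}, $\log N_\gep(e^\psi)$ is then Cauchy in probability for every $\psi$. This gives weak convergence in probability, to a limit with mass in $(0,\infty)$.\qed

\section{Uniqueness of the limit}\label{secU}

We prove Proposition \ref{unique} using the rooted measures $\bbP(\dd\omega)N^i(\dd x)$. For subcritical chaos they are finite, and the Cameron--Martin formula identifies them. Shamov \cite{Sha} points out that this argument fails for $\sigma$-finite measures, of which the penalization measure of \cite{NRY} is a typical example. We make up for this by finding a convex potential whose sublevel sets have finite mass.

Replacing $N^i$ by $e^{-\gamma X_0}N^i$, we assume $K_0=0$. Let $N=N^1+N^2$, $Z=N(\Lambda)$ and $\bbQ(\dd\omega,\dd x)=\bbP(\dd\omega)N(\dd x)$.

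\subsection{The potential}
By \eqref{kappa} we can fix an integer $b\ge2$ such that $\kappa(\lambda z)\le\kappa(z)$ for all $z$ and all $\lambda\ge b$. Then $Q_{t+\log b}\le Q_t$. Put
$$t_n=n\log b,\qquad S_n=X_{t_n},\qquad N_n=e^{-\gamma S_n}N.$$
Let $\cD_n$ be the set of cubes $2b^{-n}(k+[0,1)^d)$, $k\in\mathbb Z^d$, that meet $\Lambda$, and let $I_n(x)$ be the one containing $x$. Two cubes are \emph{adjacent} if their closures meet. Non-adjacent cubes of $\cD_n$ are at distance at least $2e^{-t_n}$. So by Proposition \ref{props}(i), the restriction of $N_n$ to a cube of $\cD_n$ is independent of the pair formed by $\cF_{t_n}$ and the restriction of $N_n$ to all non-adjacent cubes.

For $I,J\in\cD_n$ write $I\sim J$ if they are not adjacent, and either $n=0$ or their parents are adjacent. Each $I$ has boundedly many partners $J$. They lie, together with $I$, in a cube $\hat I$ of side $Cb^{-n}$. The products $I\times J$ with $I\sim J$, over all levels, are disjoint.

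For $J\in\cD_n$ let
$$V_J(u):=-\log\E\big[\exp(-e^{\gamma u}N_n(J))\big].$$
This is a smooth, concave, nondecreasing function of $e^{\gamma u}$, and it tends to $0$ as $u\to-\infty$. Hence $0\le V_J'\le\gamma V_J$. It is also convex in $u$. Indeed, (G3) gives this for the approximating measures, with a continuous nonnegative function in place of $\ind_J$, and convexity survives both passages to the limit. For a constant $A$ and $q\in\mathbb N$ set
$$\Sigma_q(x):=\sum_{n\ge0}\ \sum_{J\sim I_n(x)}\ \sum_{i=0}^nb^{-i}\,V_J\big(S_{n-i}(x)-Ai-q\big).$$

\begin{lemma}\label{pot}
There are constants $A,c_0>0$, not depending on $N$, such that
\begin{itemize}
\item[(i)] $\Sigma_0<\infty$ $\bbQ$-a.e., and hence $\Sigma_q\downarrow0$ $\bbQ$-a.e.\ as $q\to\infty$;
\item[(ii)] $\bbQ(\Sigma_q\le c_0)<\infty$ for every $q$.
\end{itemize}
\end{lemma}

\subsection{Proof of Proposition \ref{unique}}
The exchange of paths below is in the spirit of the swapping arguments used for Gibbs measures with convex potentials \cite{She}.

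We work on the canonical space of the field. Disintegrate the finite measure $e^{-Z}\bbP(\dd\omega)N^i(\dd x)$, whose marginal in $x$ is equivalent to $\mu$, and multiply back by $e^Z$. This gives
$$\bbP(\dd\omega)N^i(\dd x)=\mu(\dd x)\bbQ^i_x(\dd\omega),\qquad0<\bbQ^i_x[e^{-Z}]<\infty.$$
Split $\omega$ into the field up to time $t_n$ and the later increments. By Proposition \ref{props}(i) and uniqueness of disintegration, for a.e.\ $x$ and all $n$,
\begin{equation}\label{product}
\bbQ^i_x=\Big(e^{\gamma S_n(x)-\gamma^2t_n/2}\,\bbP|_{\cF_{t_n}}\Big)\otimes\big(\text{a $\sigma$-finite measure on the later increments}\big).
\end{equation}
The first factor is a probability that does not depend on $i$. Under it $X_\cdot(x)$ is a Brownian motion with drift $\gamma$. We fix $x$ such that \eqref{product} and the conclusions of Lemma \ref{pot} hold for both $\bbQ^i_x$. Almost every $x$ qualifies.

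Let $\bbW=\bbQ^1_x\otimes\bbQ^2_x$. Let $B^1,B^2$ be the two paths $X_\cdot(x)$, and $\Delta=B^1-B^2$. Fix $q$. The sum of the two copies of $\Sigma_q(x)$ has the form
$$\Sigma=\sum_{j\ge0}\big(F_j(B^1_{t_j})+F_j(B^2_{t_j})\big),$$
where the $F_j$ are deterministic, finite, convex and $C^1$, with $0\le F_j'\le\gamma F_j$. We have $\bbW(\Sigma<c_0)<\infty$.

Let $\tau_r=\inf\{t\ge r:\Delta_t=0\}$. On $\{\tau_r<\infty\}$, the \emph{swap at $\tau_r$} exchanges the two entire fields up to time $\tau_r$ and leaves their later increments in place. By \eqref{product} and the strong Markov property it preserves $\bbW$ on each $\{\tau_r\le t_n\}$, hence on $\{\tau_r<\infty\}$. It also preserves $\Sigma$, since it does not change the unordered pairs $\{B^1_t,B^2_t\}$. We claim that for $s=t_n$, $n\ge1$,
\begin{equation}\label{meet}
\bbW(\tau_s=\infty,\ \Sigma<c_0)=0.
\end{equation}

Let $\varsigma=\pm1$ if $\Delta_{t_j}+\Delta_{t_{j+1}}\to\pm\infty$, and $\varsigma=0$ otherwise. This variable depends only on the increments after $s$, and swaps preserve it. Let $\chi(u)=(c_0-u)_+^2$. Gaussian integration by parts in the first factors of \eqref{product} gives
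\begin{equation}\label{ibp}
\int\varsigma\Delta_s\chi(\Sigma)\dd\bbW=\sum_j(t_j\wedge s)\int\varsigma\chi'(\Sigma)\big(F_j'(B^1_{t_j})-F_j'(B^2_{t_j})\big)\dd\bbW.
\end{equation}
The right side converges absolutely, because $F_j'\le\gamma F_j$ and $\bbW(\Sigma<c_0)<\infty$. So does the left side: the same integration by parts with $\arctan\Delta_s$ in place of $\varsigma$ bounds the integral of the nonnegative function $\Delta_s\arctan(\Delta_s)\chi(\Sigma)$ by $C_s\bbW(\Sigma<c_0)$.

On the left of \eqref{ibp}, the swap at $\tau_s$ changes the sign of the integrand, so $\{\tau_s<\infty\}$ contributes nothing. On $\{\tau_s=\infty\}$ we have $\varsigma\Delta_s=|\varsigma\Delta_s|$. In the same way, only $\{\tau_{t_j}=\infty\}$ contributes to the $j$-th term on the right. There $\varsigma\Delta_{t_j}\ge0$, so this term is nonpositive, because $F_j'$ is nondecreasing and $\chi'\le0$. Both sides must therefore vanish. This proves \eqref{meet} on $\{\varsigma\ne0\}$.

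On $\{\varsigma=0,\tau_s=\infty\}$ the sign of $\Delta$ is eventually constant, so $|\Delta_{t_j}|+|\Delta_{t_{j+1}}|$ is bounded along a subsequence. By \eqref{product}, under the finite measure $\ind_{\{\Sigma<c_0\}}\bbW$ and given $(B^1_{t_j},B^2_{t_j})_{j\ge0}$, the pieces of $\Delta$ on the intervals $[t_j,t_{j+1}]$ are independent Brownian bridges. Along the subsequence they hit zero with probability bounded below, so a.s.\ infinitely many do. This completes the proof of \eqref{meet}.

By \eqref{meet} and the swap at $\tau_s$, the restriction of $\ind_{\{\Sigma<c_0\}}\bbW$ to $\cF_s\otimes\cF_s$ is symmetric in the two coordinates. As $s=t_n$ is arbitrary, this finite measure is symmetric. Letting $q\to\infty$ gives $\bbQ^1_x\otimes\bbQ^2_x=\bbQ^2_x\otimes\bbQ^1_x$. Hence $\bbQ^2_x=f(x)\bbQ^1_x$ with $f(x)=\bbQ^2_x[e^{-Z}]/\bbQ^1_x[e^{-Z}]$, which means that $N^2=fN^1$ a.s.\qed

\subsection{Proof of Lemma \ref{pot}}
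For $I\in\cD_n$ and $0\le i\le n$ let $O_{I,i}=\sup_{x,y\in\hat I}|S_{n-i}(x)-S_n(y)|$. We first show that for every nonnegative functional $F$,
\begin{equation}\label{osc}
\E[e^{\gamma O_{I,i}}F(N)]\le e^{C(1+i)}\sup_{\|g\|_\infty\le C(1+i)}\E[F(e^gN)],
\end{equation}
where $g$ is deterministic. The fields $S_j$ are smooth. By Sobolev's inequality on $\hat I\times\hat I$, $O_{I,i}$ is at most $C$ times an average of $|\ell|$, where $\ell$ runs over the variables
$$b^{-n|\alpha|}\partial^\alpha\big(S_{n-i}(x)-S_n(y)\big),\qquad|\alpha|\le2d+1,\quad x,y\in\hat I.$$
The bounds on $Q_t$ and its derivatives show that $\Var\ell$ and $\sup_z|\Cov(\ell,S_n(z))|$ are at most $C(1+i)$. Jensen's inequality, the bound $e^{C|\ell|}\le e^{C\ell}+e^{-C\ell}$ and (G1) now give \eqref{osc}.

In this proof we write $\xi_I=1\wedge N(I)$ and $v_I=\E[\xi_I|\cF_{t_n}]$ for $I\in\cD_n$, and $T_n=\sum_{I\in\cD_n}\xi_I$. The sequence $T_n$ is nondecreasing and at most $Z$.

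\smallskip
\emph{Proof of} (i). By subadditivity of $\xi$ and disjointness of the products $I\times J$, the sum of $\xi_I\xi_J$ over pairs $I\sim J$ of level at most $n$ is at most $T_n^2$. So for $R\ge1$,
$$\sum_n\ind_{\{T_n\le R\}}\sum_{I\sim J\in\cD_n}\xi_I\xi_J\le R^2.$$
Applying \eqref{osc} term by term, we get for each $i$
$$\E\Big[\sum_{n\ge i}\ind_{\{T_n\le R\}}\sum_{I\sim J\in\cD_n}e^{\gamma O_{I,i}}\xi_I\xi_J\Big]\le e^{C_1(1+i)}R^2.$$
Take $A=C_1/\gamma$ and $w_I=\sum_{i=0}^nb^{-i}(1+e^{\gamma O_{I,i}-\gamma Ai})$, which is $\cF_{t_n}$-measurable. Then
\begin{equation}\label{whitney}
\E\Big[\sum_n\ind_{\{T_n\le R\}}\sum_{I\sim J\in\cD_n}w_I\xi_I\xi_J\Big]\le CR^2.
\end{equation}
For $I\sim J\in\cD_n$, let $T'$ be the part of $T_n$ coming from cubes not adjacent to $J$. Then $T'\le Z$ and $T_n\le T'+3^d$. Given $\cF_{t_n}$, $\xi_J$ is independent of $(\xi_I,T')$. Hence
$$\E[w_I\xi_Iv_J\ind_{\{Z\le R\}}]\le\E[w_I\xi_I\xi_J\ind_{\{T'\le R\}}]\le\E[w_I\xi_I\xi_J\ind_{\{T_n\le R+3^d\}}].$$
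On $\{Z\le R\}$ we have $N(I)\le R\xi_I$. As $R$ is arbitrary, \eqref{whitney} shows that
\begin{equation}\label{summable}
\sum_nw_{I_n(x)}\sum_{J\sim I_n(x)}v_J<\infty\quad\bbQ\text{-a.e.}
\end{equation}
Let $u=\inf_JS_n$. Then $1-e^{-V_J(u)}\le v_J$, so $V_J(u)\le2v_J$ when $v_J\le1/2$. This holds for all but finitely many terms of \eqref{summable}. Since $0\le V_J'\le\gamma V_J$,
$$V_J(S_{n-i}(x)-Ai)\le\big(1+e^{\gamma O_{I_n(x),i}-\gamma Ai}\big)V_J(u).$$
Thus $\Sigma_0<\infty$ a.e., and $\Sigma_q\downarrow0$ by dominated convergence.

\smallskip
\emph{Proof of} (ii). Replacing $N$ by $e^{-\gamma q}N$, we may take $q=0$. Let $\Sigma^n(x)$ be the part of $\Sigma_0(x)$ coming from cubes of level at most $n$. Fix $x\in I\in\cD_n$ and let $\mathcal S=\sigma(S_0(x),\dots,S_n(x))$.

Let $k\le n$, $J\sim I_k(x)$ and $y\in J$. For $1\le j\le k$ let $\bar Q_j$ be the average of $Q_t(x,y)$ over $[t_{j-1},t_j]$, and put $\bar Q_0=1$, $\bar Q_{k+1}=0$. Since $S_0=0$,
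$$\E[S_k(y)|\mathcal S]=\sum_{j=1}^k\bar Q_j\,(S_j-S_{j-1})(x)=\sum_{j=0}^kp_j(y)S_j(x),\qquad p_j(y):=\bar Q_j-\bar Q_{j+1}.$$
The $p_j(y)$ sum to $1$ and are at most $Cb^{j-k}$. By the choice of $b$ they are nonnegative. The conditional variance of $S_k(y)$ is at most $\Var(S_k(y)-S_k(x))\le C$. So $\E[e^{\gamma S_k(y)}|\mathcal S]\le Ce^{\gamma u^*}$, where
$$u^*=\sup_{y\in J}\sum_{j=0}^kp_j(y)\big(S_j(x)-A(k-j)\big).$$
The restriction of $N_k$ to $J$ is independent of $\cF_{t_k}\vee\mathcal S$. Jensen's inequality and the convexity of $V_J$ give
$$\E[\xi_J|\mathcal S]\le\E\big[1\wedge Ce^{\gamma u^*}N_k(J)\,\big|\,\mathcal S\big]\le CV_J(u^*)\le C\sum_{i=0}^kb^{-i}V_J(S_{k-i}(x)-Ai).$$
The cubes $J\sim I_k(x)$, $k\le n$, cover the union $I^{\rm far}$ of the cubes of $\cD_n$ not adjacent to $I$. Hence $\bbP(N(I^{\rm far})>1|\mathcal S)\le C_2\Sigma^n(x)$. We take $c_0=1/(2C_2)$.

Let $H_n(x)=\{e^{\gamma S_n(x)}N_n(I_n(x))\le1\}$, and note that $\int_I\ind_{H_n}\dd N\le\xi_I$. Condition on the restriction of $N_n$ to $I$, which is independent of $(\cF_{t_n},N(I^{\rm far}))$. Then $e^{\gamma S_n(x)}\ind_{H_n(x)}\ind_{\{\Sigma^n(x)\le c_0\}}$ is $\mathcal S$-measurable, so
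$$\E\Big[\int_I\ind_{H_n}\ind_{\{\Sigma^n\le c_0\}}\dd N\Big]\le2\E\Big[\ind_{\{N(I^{\rm far})\le1\}}\int_I\ind_{H_n}\dd N\Big]\le2\E\big[\xi_I\ind_{\{T_n\le1+3^d\}}\big].$$
Summing over $I$ gives $\bbQ(H_n,\ \Sigma_0\le c_0)\le2(1+3^d)$. On the other hand, by \eqref{osc},
$$\bbQ(H_n^c,\ Z\le R)\le\E\Big[\sum_{I\in\cD_n}e^{\gamma O_{I,0}}N(I)^2\ind_{\{Z\le R\}}\Big]\le C\E\Big[\sum_{I\in\cD_n}N(I)^2\ind_{\{Z\le CR\}}\Big].$$
This tends to $0$ as $n\to\infty$, because $N$ is atomless. Letting then $R\to\infty$ gives $\bbQ(\Sigma_0\le c_0)\le2(1+3^d)$.\qed

\section{Extension to general kernels}\label{secE}

We transfer convergence from one kernel to another by Gaussian comparison, in the spirit of \cite{JS,JSW}. Fix $\gep_k\to0$, mollifiers that may depend on $k$, and finite measures $\sigma_k$ on $\Lambda$. For a field $X$ with kernel $K$ let $N^K_k=e^{\gamma X_{\gep_k}-\gamma^2K_{\gep_k}/2}\sigma_k$. Call $K$ \emph{good} if there is a finite atomless random measure $N^K$ such that $N^K_k(E)\to N^K(E)$ in probability for every Borel set $E$.

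\begin{proposition}\label{transfer}
If an almost star-scale invariant kernel $\bar K$ is good, then every kernel $K$ of the form \eqref{form} is good, and $\bbP(N^K(E)=0)=\bbP(N^{\bar K}(E)=0)$.
\end{proposition}

This completes the proof of Theorem \ref{thmA} and of the claim on general kernels in Section \ref{appl}. Independence of the mollifier follows by interlacing two sequences.

\begin{proof}
Adding an independent smooth Gaussian field multiplies $N^K_k$ by a function that converges uniformly to a positive continuous one. So adding or removing such a field affects neither goodness nor $\bbP(N^K(E)=0)$. Let $K_\gep$ and $\bar K_\gep$ be mollified with a fixed $\theta$, and set
$$K^{[\gep]}:=K_\gep+\bar K-\bar K_\gep.$$
This kernel is positive definite, because $\bar K$ is stationary and $|\hat\theta|\le1$. Since $K^{[\gep]}+\bar K_\gep=\bar K+K_\gep$, the proposition holds for $K^{[\gep]}$. Since $K-\bar K$ is continuous, the supremum $\omega(\gep)$ of $|K^{[\gep]}-K|$ over a bounded neighbourhood of $\Lambda^2$ tends to $0$.

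Let $f,g\ge0$ be bounded. Apply Kahane's interpolation \cite{Kah} between $K$ and $K^{[\gep]}$ to the pair $(X_{\gep_k},X_{\gep_l})$. With $Y=N_k(f)+N_l(g)$, the derivative of $\E[e^{-Y}]$ along the interpolation is at most $\frac{\gamma^2}2\omega(\gep)\E[Y^2e^{-Y}]$ in absolute value. Hence
$$\Big|\E\big[e^{-N^K_k(f)-N^K_l(g)}\big]-\E\big[e^{-N^{K^{[\gep]}}_k(f)-N^{K^{[\gep]}}_l(g)}\big]\Big|\le\gamma^2\omega(\gep),$$
uniformly in $k,l,f,g$. It follows that $e^{-N^K_k(f)}$ is Cauchy in $L^2$. So $N^K_k(f)$ converges in probability in $[0,\infty]$, and the Laplace transform of its limit is the uniform limit of those of $N^{K^{[\gep]}}(f)$.

In particular the limit is finite, vanishes with the stated probability, and tends to $0$ when $f\downarrow0$. By a monotone class argument it equals $N^K(f)$ a.s., where $N^K$ is the weak limit. Finally, if two sequences with the same $\sigma_k$ converge in law, their covariances differ by a bounded amount and one limit is atomless, then so is the other \cite[Section 3]{JS}.
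\end{proof}

\appendix
\section{Proof of technical estimates}\label{app}

\subsection{Proof of Lemma \ref{brown}}
The first statement is the reflection principle. For the second, $B$ stays positive until $T/2$ with probability at most $Cy/\sqrt T$. Given the path up to that time, $\min_{[T,t]}B-B_{T/2}$ has the law of $\sqrt{T/2}\,g-\sqrt{t-T}\,|g'|$, with $g,g'$ independent standard Gaussians. Its density is at most $C/\sqrt t$. So $\min_{[T,t]}B\in(0,\rho]$ has conditional probability at most $C\rho/\sqrt t$.\qed

\subsection{Proof of Lemma \ref{mono}}
Let $r_s(x)=e^{ds}\mu(B(x,e^{-s}))$, and let $0\le n<m$ be integers. Covering a ball by sets of diameter $e^{-m}$ gives
$$\int_{B(y,e^{-n})}\frac{\mu(\dd x)}{\mu(B(x,e^{-m}))}\le Ce^{d(m-n)}.$$
By Fubini's theorem $\int_\Lambda(r_n/r_m)\dd\mu\le C$. Markov's inequality and Borel--Cantelli show that, for a.e.\ $x$ and all large $m$, $\max_{n<m}r_n(x)\le m^3r_m(x)$. For real $s\le t$ take $n=\lfloor s\rfloor$ and $m=\lfloor t\rfloor+1$, and use $r_s\le e^dr_n$ and $r_m\le e^dr_t$.\qed

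\subsection{Proof of Lemma \ref{lln}}
Normalize $z=1$. For small $\tau>0$ let $S'=\sum_i(U_i\wedge\tau)$, so that $\Var S'\le(k+1)\tau\E[S']$. As $\bbP(S'\le1)\ge1/2$, Chebyshev's inequality gives first $\E[S']\le3/2$, and then $\bbP(|S'-\E S'|>\tau^{1/4})\le C\sqrt\tau$.

If $S\ne S'$, then $U^*=\max_iU_i>\tau$ and $S\le U^*S'/\tau$. Hence $\bbP(S\ne S')\le\bbP(S'>2)+2\eta/\tau$. With $\eta=\tau^2$, the variable $S$ is within $\tau^{1/4}$ of $\E[S']$ with probability at least $1-C\sqrt\tau>1/2$. Its median $1$ is then also within $\tau^{1/4}$ of $\E[S']$, and it remains to take $\tau$ small.\qed

\subsection{The example of Remark \ref{compare}}\label{example}
Let $d=1$ and $\ell_k=\lfloor2^{k/2}/k\rfloor$. Let $(\zeta_k)_{k\ge2}$ be independent Bernoulli variables of means $1/k$. Let $\mu$ be the law of the point $x\in[0,1]$ whose binary digit of rank $2^k$ is $\zeta_k$, followed by $\ell_k$ zeros when $\zeta_k=1$, all other digits being independent and fair.

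Let $P_n(x)$ be the mass of the dyadic interval of length $2^{-n}$ containing $x$. Since $\int\mu(B(x,2^{-n}))P_n(x)^{-1}\mu(\dd x)\le3$, for a.e.\ $x$ we have $P_n(x)\le\mu(B(x,2^{-n}))\le n^2P_n(x)$ for large $n$. So for large $k$ and $2^k\le n<2^{k+1}$,
$$h_x(n\log2)\le C\Big(k+\sum_{j\le k}\zeta_j\ell_j\Big),\qquad h_x\big((2^{k+1}-1)\log2\big)\ge\zeta_k\ell_k\log2-\log k!.$$
The sum $\sum_k2^{-k/2}\sum_{j\le k}\zeta_j\ell_j$ has mean at most $C\sum_jj^{-2}$. Hence $\mu(R_\mu)=1$.

Now let $\rho$ be increasing with $\int_1^\infty\rho(u)u^{-3/2}\dd u<\infty$. The sum of $1/k$ over those $k$ with $\rho(2^{k+2})\ge\ell_k/2$ is finite. So a.s.\ infinitely many other $k$ have $\zeta_k=1$, and $h_x(t)-\rho(2t)$ is unbounded above for a.e.\ $x$. By the density theorem the same holds for every restriction of $\mu$. By Remark \ref{compare}, no nonzero restriction satisfies \eqref{lacoin}.

\end{document}
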